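\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MC}{\mathfrak{M}}
\newcommand{\Lo}{\mathcal{L}_{0}}
\newcommand{\ee}{\mathbf{e}_{2}}
\newcommand{\Proof}{\noindent\textit{Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A short proof of the non-existence of surfaces\\ with prescribed, almost constant mean curvature\\ near Delaunay tori with small necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $H\colon\R^{3}\to\R$ approach $1$ at infinity like an inverse power of the distance. Caldiroli, Iacopetti and Musso proved that no suitably small normal graph over a Delaunay torus with many lobes and thin necks has mean curvature $H$. We give a short, self-contained proof. On a fixed compact part of one lobe, the bending and the normal graph are treated together as one perturbation of a straight Delaunay surface, so that the mean curvature has to be linearized only at the round sphere. The original hypotheses on $\nabla H$ and on the H\"older norm of the graph are not needed.
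\end{abstract}

\section{Introduction and main results}

This note is about closed surfaces of genus one in $\R^{3}$ whose mean curvature is a given function of the position, close to a constant.

If the function is exactly constant, such a surface can be immersed (Wente \cite{Wente}) but not embedded (Alexandrov \cite{Alexandrov}). If it is only close to a constant, embedded surfaces resemble unions of tangent spheres, in the sense made precise by Ciraolo and Maggi \cite{CiraoloMaggi}. Natural candidates are therefore necklaces, obtained by closing up a long piece of a Delaunay surface \cite{Delaunay} with thin necks. Delaunay pieces are the building blocks of the gluing constructions in \cite{Kapouleas,MazzeoPacard}, and necklaces of this kind solve the liquid drop equation \cite{dPMZ}. For prescribed mean curvature, a construction was proposed in \cite{CaldiroliMusso}. Later Caldiroli, Iacopetti and Musso \cite{CIM} found an obstruction, and observed that it casts doubt on the linear estimates behind that construction. Our purpose is to give a simple proof of their non-existence theorems.

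We keep the setting of \cite{CIM}. The prescribed function $H\colon\R^{3}\to\R$ satisfies
\begin{equation}\label{eq:H}
H(X)=1+\frac{A(X/|X|)}{|X|^{\beta}}+o\left(\frac{1}{|X|^{\beta}}\right)\quad\text{as }|X|\to\infty,
\end{equation}
where $\beta>0$ and $A\colon\mathbb{S}^{2}\to\R$ is continuous. For $|a|<\frac12$ put $\gamma_{a}=a(1+a)$, let $x_{a}$ and $z_{a}$ solve
\begin{equation}\label{eq:xz}
\begin{aligned}
x_{a}''&=(1+2\gamma_{a})x_{a}-2x_{a}^{3},& x_{a}(0)&=1+a,\quad x_{a}'(0)=0,\\
z_{a}'&=x_{a}^{2}-\gamma_{a},& z_{a}(0)&=0,
\end{aligned}
\end{equation}
and set
\[
X_{a}(t,\theta)=\big(x_{a}(t)\cos\theta,\ x_{a}(t)\sin\theta,\ z_{a}(t)\big).
\]
For $a\ne0$ this is the Delaunay surface with neck-size $|a|$. The function $x_{a}$ then has a least period $2\tau_{a}$, over which $z_{a}$ increases by an amount denoted $2h_{a}$. We also allow $a=0$, where $x_{0}=\sech t$, $z_{0}=\tanh t$, and $X_{0}$ parameterizes the unit sphere without its poles.

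For small $a\neq0$ and large $n\in\mathbb{N}$, the \emph{Delaunay torus} with $n$ lobes is
\begin{equation}\label{eq:torus}
X_{n,a}=\left[\begin{array}{c}x_{a}\cos\theta\\ (\eps^{-1}+x_{a}\sin\theta)\cos(\eps z_{a})\\ (\eps^{-1}+x_{a}\sin\theta)\sin(\eps z_{a})\end{array}\right],\qquad\eps=\frac{\pi}{nh_{a}}\,.
\end{equation}
Let $N_{n,a}$ be its unit normal. We consider normal graphs $X_{n,a}+\varphi N_{n,a}$, where $\varphi\in C^{2}(\R^{2})$ has period $2n\tau_{a}$ in $t$ and $2\pi$ in $\theta$. Their size is measured by
\[
\|\varphi\|_{a}:=\sup_{(t,\theta)\in\R^{2}}\frac{|\varphi(t,\theta)|+|\nabla\varphi(t,\theta)|+|D^{2}\varphi(t,\theta)|}{x_{a}(t)}\,.
\]
By periodicity this equals the weighted norm of \cite{CIM}, where the supremum is taken over $[-n\tau_{a},n\tau_{a}]\times[-\pi,\pi]$. The main result is the following.

\begin{Theorem}\label{T1}
Let $H$ satisfy \eqref{eq:H} with $\beta>0$ and $A(\ee)\ne0$. There are no sequences $(a_{k})\subset\R\setminus\{0\}$, $(n_{k})\subset\mathbb{N}$ and $(\varphi_{k})\subset C^{2}(\R^{2})$ with these three properties:
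\begin{itemize}
\item[(i)] $a_{k}\to0$ and $n_{k}\to\infty$;
\item[(ii)] $\varphi_{k}$ has period $2n_{k}\tau_{a_{k}}$ in $t$ and $2\pi$ in $\theta$, and, for some $R$ independent of $k$,
\begin{equation}\label{eq:bound1}
\|\varphi_{k}\|_{a_{k}}\le R\,n_{k}^{-\beta};
\end{equation}
\item[(iii)] the surface $Y_{k}:=X_{n_{k},a_{k}}+\varphi_{k}N_{n_{k},a_{k}}$ has mean curvature $H(Y_{k})$.
\end{itemize}
\end{Theorem}

For $\beta>1$ larger graphs can be excluded, whatever the value of $A(\ee)$.

\begin{Theorem}\label{T2}
Let $H$ satisfy \eqref{eq:H} with $\beta>1$, and let $0<R_{1}<\pi/2$. There are no sequences with properties (i)--(iii), where \eqref{eq:bound1} is replaced by
\begin{equation}\label{eq:bound2}
\|\varphi_{k}\|_{a_{k}}\le R_{1}\,n_{k}^{-1}.
\end{equation}
\end{Theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CIM}. There it is also assumed that $H$ and $A$ are $C^{1}$, that $\nabla H=O(|X|^{-\beta-1})$, that the remainder in \eqref{eq:H} is $O(|X|^{-\beta-\nu})$ with $\nu>0$, that $D^{2}\varphi_{k}$ obeys a H\"older bound, and that $R_{1}<\pi/(2+\sqrt2)$.

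Most of the proof in \cite{CIM} consists in expanding the fundamental forms, the Jacobi operator and the nonlinear remainder of a Delaunay torus, with weighted estimates that remain uniform inside the shrinking necks. A compactness argument then produces a limit equation. We avoid all of these steps. We fix $T$ and look only at $|t|\le T$, where nothing degenerates at $\eps=a=0$. There $Y_{k}$ is, up to a translation, a small perturbation of $X_{a_{k}}$, whose mean curvature is exactly $1$. The mean value theorem then expresses the mean curvature of $Y_{k}$ through the Jacobi operator of the round sphere. The weight enters only through boundary terms at $t=\pm T$, and we let $T\to\infty$ after $k\to\infty$.

Two devices in the last step come from \cite{CIM}: the test function $1-t\tanh t$, and the evaluation at $(0,\pi/2)$ when $\beta>1$. Writing the bending as a map of the ambient space is also done in \cite{dPMZ}, where its effect on the mean curvature is expanded explicitly for a fixed neck-size. The two lemmas of Section \ref{S2} are classical, and we include their proofs. No result from the papers cited above is used.

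Section \ref{S2} deals with Delaunay surfaces and the sphere, Section \ref{S3} with normal graphs over Delaunay tori, and Section \ref{S4} with the proof of the theorems.

\subsubsection*{Notation and abbreviations}
\begin{itemize}
\item $\ee=(0,1,0)$, $\Delta=\partial_{tt}+\partial_{\theta\theta}$, and $|\cdot|$ is the Euclidean norm of a vector or matrix.
\item A map $X(t,\theta)$ is \emph{regular} if $X_{t}\wedge X_{\theta}\ne0$. Its normal and its mean curvature are
\begin{equation}\label{eq:M}
N=\frac{X_{t}\wedge X_{\theta}}{|X_{t}\wedge X_{\theta}|}\,,\qquad \MC(X)=\frac{Eg-2Ff+Ge}{2(EG-F^{2})}\,,
\end{equation}
where $(E,F,G)=(|X_{t}|^{2},X_{t}\cdot X_{\theta},|X_{\theta}|^{2})$ and $(e,f,g)=(X_{tt}\cdot N,X_{t\theta}\cdot N,X_{\theta\theta}\cdot N)$.
\item $Q=[-T,T]\times[-\pi,\pi]$, where $T>0$ is arbitrary but fixed. The symbols $o(\cdot)$ and $O(\cdot)$ below refer to $k\to\infty$ and may depend on $T$.
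\end{itemize}

\section{Delaunay surfaces}\label{S2}

\subsection{Basic properties}

\begin{Lemma}\label{L1}
The map $(a,t,\theta)\mapsto X_{a}(t,\theta)$ is smooth on $(-\frac12,\frac12)\times\R^{2}$, and each $X_{a}$ is regular with $\MC(X_{a})=1$. Moreover $h_{a}\to1$ as $a\to0$.
\end{Lemma}

\Proof
The first equation in \eqref{eq:xz} has the first integral
\begin{equation}\label{eq:energy}
(x_{a}')^{2}=\big((1+a)^{2}-x_{a}^{2}\big)\big(x_{a}^{2}-a^{2}\big)=x_{a}^{2}-(z_{a}')^{2}.
\end{equation}
Thus $0<x_{a}\le1+a$, the solutions are global, and they are smooth in $(a,t)$ by the theorem on dependence on parameters. By \eqref{eq:energy}, $E=G=x_{a}^{2}$ and $F=0$. By \eqref{eq:xz},
\begin{equation}\label{eq:Hsystem}
\Delta X_{a}=2x_{a}\,(-z_{a}'\cos\theta,\,-z_{a}'\sin\theta,\,x_{a}')=2\,(X_{a})_{t}\wedge(X_{a})_{\theta}.
\end{equation}
Hence $e+g=2x_{a}^{2}$, that is, $\MC(X_{a})=1$.

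For $a\ne0$, \eqref{eq:energy} shows that the even function $x_{a}$ oscillates periodically, decreasing from $1+a$ to $|a|$ on $[0,\tau_{a}]$. On this interval substitute $x_{a}=\rho_{a}(\sigma):=\big((1+a)^{2}\cos^{2}\sigma+a^{2}\sin^{2}\sigma\big)^{1/2}$. Then \eqref{eq:energy} gives $dt=d\sigma/\rho_{a}$, so
\[
h_{a}=\int_{0}^{\tau_{a}}(x_{a}^{2}-\gamma_{a})\,dt=\int_{0}^{\pi/2}\Big(\rho_{a}-\frac{\gamma_{a}}{\rho_{a}}\Big)\,d\sigma .
\]
The last integrand equals $z_{a}'/x_{a}\in[-1,1]$ and tends to $\cos\sigma$ for $\sigma<\pi/2$. By dominated convergence, $h_{a}\to1$.
\qed

\subsection{The Jacobi operator for the sphere}

By \eqref{eq:M}, $\MC(X)$ is a smooth function of the first and second derivatives of $X$ wherever $X_{t}\wedge X_{\theta}\neq0$. So $\MC$ is a $C^{1}$ map from the open set of regular maps in $C^{2}(Q,\R^{3})$ to $C^{0}(Q)$. We need its differential only at $X_{0}$, whose normal is $N_{0}=-X_{0}$. Put
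\[
\Lo:=\Delta+2x_{0}^{2}=\Delta+2\sech^{2}t .
\]

\begin{Lemma}\label{L2}
For every $V\in C^{2}(Q,\R^{3})$ one has $2x_{0}^{2}\,d\MC(X_{0})[V]=\Lo(V\cdot N_{0})$.
\end{Lemma}

\Proof
A dot denotes the derivative at $r=0$ along $X_{0}+rV$. At $r=0$ we have $E=G=e=g=x_{0}^{2}$ and $F=f=0$. Hence $2\MC=e/E+g/G+O(r^{2})$ and
\[
2x_{0}^{2}\,\dot\MC=(\dot e+\dot g)-(\dot E+\dot G).
\]
By \eqref{eq:Hsystem}, $\Delta X_{0}=2x_{0}^{2}N_{0}$. This vector is orthogonal to $\dot N$, so $\dot e+\dot g=\Delta V\cdot N_{0}$. Using $X_{0}=-N_{0}$ to compute $\dot E+\dot G$, we get
\[
2x_{0}^{2}\,\dot\MC=\Delta V\cdot N_{0}+2V_{t}\cdot(N_{0})_{t}+2V_{\theta}\cdot(N_{0})_{\theta}=\Delta(V\cdot N_{0})-V\cdot\Delta N_{0}.
\]
Since $\Delta N_{0}=-2x_{0}^{2}N_{0}$, this is the claim.
\qed

\section{An expansion for normal graphs over Delaunay tori}\label{S3}

To first order, bending the sphere turns out to have the same effect as an outward normal displacement by $\eps b$, where
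\[
b(t,\theta):=\tfrac12\sech t\,\tanh^{2}t\,\sin\theta .
\]

\begin{Proposition}\label{P}
Let $0\neq a_{k}\to0$, $n_{k}\to\infty$ and $\eps_{k}=\pi/(n_{k}h_{a_{k}})$. Suppose that $\|\varphi_{k}\|_{C^{2}(Q)}=O(\eps_{k}^{\mu})$ for some $\mu\in(0,1]$, and let $Y_{k}=X_{n_{k},a_{k}}+\varphi_{k}N_{n_{k},a_{k}}$. Then, uniformly on $Q$,
\begin{equation}\label{eq:expansion}
\eps_{k}Y_{k}\to\ee\qquad\text{and}\qquad 2x_{0}^{2}\,\big(\MC(Y_{k})-1\big)=\Lo(\varphi_{k}-\eps_{k}b)+o(\eps_{k}^{\mu}).
\end{equation}
\end{Proposition}

\Proof
By Lemma \ref{L1}, $\eps_{k}\to0$. Formula \eqref{eq:torus} says that $X_{n,a}=\eps^{-1}\ee+\Phi_{\eps}\circ X_{a}$, with
\[
\Phi_{\eps}(x,y,z):=\Big(x,\ \ y\cos\eps z+\frac{\cos\eps z-1}{\eps},\ \ y\sin\eps z+\frac{\sin\eps z}{\eps}\Big).
\]
This map is analytic in $(\eps,x,y,z)\in\R^{4}$, including at $\eps=0$, where
\[
\Phi_{0}=\mathrm{id},\qquad B:=\partial_{\eps}\Phi_{\eps}\big|_{\eps=0}=\big(0,\,-\tfrac12z^{2},\,yz\big).
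\]
So $\Phi_{\eps}\circ X_{a}$ and its unit normal are smooth in $(\eps,a,t,\theta)$ near $\{(0,0)\}\times Q$. Consequently, in $C^{2}(Q,\R^{3})$,
\[
\Phi_{\eps_{k}}\circ X_{a_{k}}=X_{a_{k}}+\eps_{k}\,B\circ X_{0}+o(\eps_{k}),\qquad N_{n_{k},a_{k}}=N_{0}+o(1).
\]
It follows that $Y_{k}=\eps_{k}^{-1}\ee+X_{a_{k}}+V_{k}$, where, in the same norm,
\begin{equation}\label{eq:V}
V_{k}=\eps_{k}\,B\circ X_{0}+\varphi_{k}N_{0}+o(\eps_{k}^{\mu})=O(\eps_{k}^{\mu}).
\end{equation}
In particular $\eps_{k}Y_{k}\to\ee$.

The segments from $X_{a_{k}}$ to $X_{a_{k}}+V_{k}$ shrink to $X_{0}$ in $C^{2}(Q,\R^{3})$, so they consist of regular maps for large $k$. Since $\MC$ is translation invariant, $\MC(X_{a_{k}})=1$, and $d\MC$ is continuous at $X_{0}$, we obtain in $C^{0}(Q)$
\[
\MC(Y_{k})-1=\int_{0}^{1}d\MC(X_{a_{k}}+rV_{k})[V_{k}]\,dr=d\MC(X_{0})[V_{k}]+o(\eps_{k}^{\mu}).
\]
Finally, at the point $X_{0}=(x,y,z)$ we have $B\cdot N_{0}=-\frac12yz^{2}=-b$. Thus \eqref{eq:V} and Lemma \ref{L2} give \eqref{eq:expansion}.
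\qed

\begin{Remark}\rm
No relation between the rates of $a_{k}$ and $\eps_{k}$ is needed. The increment is taken from $X_{a_{k}}$, whose mean curvature is exactly $1$, and $a_{k}$ is replaced by $0$ only in coefficients of terms that are already $O(\eps_{k}^{\mu})$.
\end{Remark}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

Suppose that sequences as in one of the two theorems exist. Put $\eps_{k}=\pi/(n_{k}h_{a_{k}})$ and $\mu=\min\{\beta,1\}$. By Lemma \ref{L1}, $n_{k}\eps_{k}\to\pi$. Hence either of \eqref{eq:bound1}, \eqref{eq:bound2} gives, for large $k$,
\begin{equation}\label{eq:pointwise}
|\varphi_{k}|+|\nabla\varphi_{k}|+|D^{2}\varphi_{k}|\le C\eps_{k}^{\mu}\,x_{a_{k}}\quad\text{on }\R^{2},
\end{equation}
with $C$ independent of $k$ and $T$. So Proposition \ref{P} applies for every $T$. From $\eps_{k}Y_{k}\to\ee$ and \eqref{eq:H} we get $H(Y_{k})=1+A(\ee)\eps_{k}^{\beta}+o(\eps_{k}^{\beta})$ on $Q$. The equation $\MC(Y_{k})=H(Y_{k})$ therefore becomes
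\begin{equation}\label{eq:key}
\Lo\varphi_{k}=\eps_{k}\,\Lo b+2A(\ee)\,\eps_{k}^{\beta}\,x_{0}^{2}+o(\eps_{k}^{\mu})\quad\text{uniformly on }Q .
\end{equation}

\medskip
\noindent\textit{Proof of Theorem \ref{T2}.}
Here $\mu=1<\beta$. At $p=(0,\pi/2)$ we have $b=b_{\theta\theta}=0$ and $b_{tt}=1$, so $\Lo b(p)=1$. By \eqref{eq:key} and \eqref{eq:bound2},
\[
\eps_{k}+o(\eps_{k})=\Lo\varphi_{k}(p)\le2|D^{2}\varphi_{k}(p)|+2|\varphi_{k}(p)|\le\frac{2(1+a_{k})R_{1}}{n_{k}}\,.
\]
Multiplying by $n_{k}$ and letting $k\to\infty$ gives $\pi\le2R_{1}$, a contradiction.
\qed

\noindent\textit{Proof of Theorem \ref{T1}.}
If $\beta>1$, then \eqref{eq:bound1} implies \eqref{eq:bound2} with $R_{1}=1$ for large $k$, and Theorem \ref{T2} applies. Let $\beta\le1$, so that $\mu=\beta$, and set
\[
u_{k}(t):=\frac{1}{2\pi\eps_{k}^{\beta}}\int_{-\pi}^{\pi}\varphi_{k}(t,\theta)\,d\theta .
\]
Both $(\varphi_{k})_{\theta\theta}$ and $\Lo b$ have zero mean in $\theta$, the latter because it is $\sin\theta$ times a function of $t$. Averaging \eqref{eq:key} and \eqref{eq:pointwise}, we find
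\[
u_{k}''+2x_{0}^{2}u_{k}\to2A(\ee)\,x_{0}^{2}\quad\text{uniformly on }[-T,T],\qquad|u_{k}|+|u_{k}'|\le Cx_{a_{k}}.
\]
The function $w(t)=1-t\tanh t$ has $w'=-\tanh t-t\sech^{2}t$ and $w''=-2x_{0}^{2}w$. Therefore
\[
\int_{-T}^{T}w\,(u_{k}''+2x_{0}^{2}u_{k})\,dt=\big[wu_{k}'-w'u_{k}\big]_{-T}^{T}\,.
\]
As $k\to\infty$, the left side tends to $-A(\ee)\,[w']_{-T}^{T}=2A(\ee)(\tanh T+T\sech^{2}T)$. Since $|w|,|w'|\le1+T$ at $t=\pm T$, the right side is at most $2C(1+T)\,x_{a_{k}}(T)$ in absolute value, and $x_{a_{k}}(T)\to\sech T$. Hence
\[
|A(\ee)|\tanh T\le C(1+T)\sech T\qquad\text{for every }T>0 .
\]
Letting $T\to\infty$ gives $A(\ee)=0$, against the hypothesis.
\qed

\begin{Remark}\rm
The case $\beta\le1$ has a simple interpretation. The equation asks the lobe around $\eps^{-1}\ee$ to be close to a sphere of radius $1-A(\ee)\eps^{\beta}$. The weight $x_{a}^{-1}$ forces the displacement to vanish at both poles of the lobe, so the diameter cannot change at order $\eps^{\beta}$.
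\end{Remark}

\end{document}
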